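# Symmetric Khovanov–Rozansky homology: weights, integrality, and the homology of knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the symmetric $\mathfrak{gl}_N$ homology of Robert and Wagner to an invariant of colored links with a weight on each component. For uncolored links it is defined over $\mathbb Z$. For knots of any color we express the equivariant theory, for all $N$ at once, through one HOMFLY-PT complex. In particular we prove Marino's conjecture. We also show that the original construction secretly weights each component by its number of braid strands, and that for links its homology can change under stabilization. Restricting to balanced braids corrects this.

## 1. Results

Let $N\ge1$, $R_N=\mathbb Q[T_1,\dots,T_N]^{\mathfrak S_N}$ and $P(x)=\prod_j(x-T_j)$. To the closure of a colored braid $\beta$, Robert and Wagner [RW] attach a bounded complex $S_N(\beta)$ of finitely generated free graded $R_N$-modules. Its Euler characteristic is the Reshetikhin–Turaev invariant for symmetric powers. The *nonequivariant* theory, obtained by setting $T_j=0$, is due to Cautis [Cau] and Queffelec–Rose–Sartori [QRS].

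### Previous results

* Invariance for all colored links is stated in [RW, Theorem 6.2] and [Cau, Theorem 6.1]. There is a spectral sequence from colored triply graded homology to $H(S_N(\beta))$ [RW].
* Marino [Mar, Conjecture 1.2] conjectured that the uncolored $\mathfrak{gl}_1$ homology has the same rank as the reduced triply graded homology. She expected the $\mathfrak{gl}_N$ homology to have $N$ times that rank. She verified the conjecture by computer for small knots.
* Robert and Wagner asked for a version over $\mathbb Z$. Marino showed that the direct integral version of the cube of resolutions is not an invariant, even of the unknot. For $p$-differential variants see [QS].
* There are spectral sequences from reduced triply graded homology to $\mathfrak{gl}_0$ homology [RW2], and from there to knot Floer homology [BPRW].

### New results

Let $\Bbbk=\mathbb Q$. If all colors are $1$, we also allow $\Bbbk=\mathbb Z$. Let $\mathcal O$ be a graded commutative algebra over $\Bbbk[T_1,\dots,T_N]^{\mathfrak S_N}$.

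Let $(C(\beta),d)$ be the complex over $\Bbbk$ that computes triply graded homology. Each strand $s$ carries an operator $\delta_s$, the contraction with the vector field $\sum P(x)\partial_x$ in the variables of that strand. Give each component $c$ of the closure a *weight* $w_c\in\mathcal O$ of degree $0$. Choose one strand $s(c)$ on each component, and put
$$\mathcal C_w(\beta)=\Big(C(\beta)\otimes_\Bbbk\mathcal O,\ \ d+\sum_c w_c\,\delta_{s(c)}\Big).$$

**Theorem A (invariance and integrality).**

1. Up to graded homotopy equivalence over $\mathcal O$, the complex $\mathcal C_w(\beta)$ depends only on the colored, weighted, oriented link $\hat\beta$. Multiplying all weights by a unit gives an isomorphic complex.
2. Over $R_N$ we have $S_N(\beta)\simeq\mathcal C_w(\beta)$, where $w_c=n_c$ is the number of strands of $\beta$ in the component $c$. Call $\beta$ *balanced* if all $n_c$ are equal. Every link is the closure of a balanced braid, and on balanced braids $S_N(\beta)$ is a link invariant.
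3. Suppose that all colors are $1$, that $\mathcal O$ is noetherian, and that $\sum_{c\in I}w_c$ is a unit for every nonempty set $I$ of components. Then $H(\mathcal C_w(\beta))$ is finitely generated over $\mathcal O$.

Thus the weights $w_c=1$ give an integral equivariant invariant of uncolored links. It is finitely generated over $\mathbb Z[T]^{\mathfrak S_N}$ for knots. For links with $\ell$ components it is finitely generated after inverting $\ell!$.

Put $A_k=\Bbbk[x_1,\dots,x_k]^{\mathfrak S_k}$. For a knot $K=\hat\beta$ of color $k$, let $C^\circ(\beta)$ be the triply graded complex obtained by closing all strands except the first. It is a complex of $A_k$-modules and does not involve $N$. Define the *reduced colored homology* by
$$\overline H_k(K;\Bbbk)=H\big(C^\circ(\beta)\otimes_{A_k}\Bbbk\big)$$
(compare [Wed]). For $k=1$ it is the usual reduced triply graded homology. Let $M_{N,k}$ be the Robert–Wagner algebra of the circle of color $k$.

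**Theorem B (knots).** Let $K=\hat\beta$ be a knot of color $k$. The following hold with gradings collapsed as in §2.

1. For every $N$, we have $S_N(\beta)\simeq C^\circ(\beta)\otimes_{A_k}M_{N,k}$. In particular, the nonequivariant symmetric $\mathfrak{gl}_1$ homology of $K$ is $\overline H_k(K;\mathbb Q)$.
2. In the spectral sequence from triply graded homology to $H(S_N(\beta))$, we have $d_r=0$ for $r>k$.
3. For $k=1$,
$$H(S_N(\beta))\cong\overline H_1(K;\mathbb Q)\otimes_{\mathbb Q}R_N[x]/(P).$$
Likewise, over $\mathcal O=\mathbb Z[T]^{\mathfrak S_N}$ and with weight $1$, we have $H(\mathcal C_1(\beta))\cong\overline H_1(K;\mathbb Z)\otimes_{\mathbb Z}\mathcal O[x]/(P)$.

Part 3 proves Marino's conjecture for all knots and all $N$, in a graded and equivariant form.

The restriction to balanced braids in Theorem A cannot be dropped.

**Theorem C (counterexample).** Let $\Delta$ be the positive half twist on six strands, and put
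$$\beta=(\sigma_1\sigma_2\sigma_3)^{-1}\Delta^{-12}\,(\sigma_6\cdots\sigma_1)(\sigma_1\cdots\sigma_6)\in\mathrm{Br}_7,\qquad \beta'=\sigma_6\beta\sigma_6^{-1}\sigma_7\in\mathrm{Br}_8 .$$
These uncolored braids have isotopic closures. For every $N\ge1$,
$$\operatorname{rank}_{R_N}H^1(S_N(\beta))-\operatorname{rank}_{R_N}H^1(S_N(\beta'))=N .$$
In the nonequivariant theory with $N=1$, these groups have dimensions $24$ and $23$.

So [RW, Theorem 6.2] and [Cau, Theorem 6.1] fail as stated for links. Theorem A(2) restores the existence of the categorification.

The same method applies to $N=0$.

**Corollary D.** Over $\mathbb Q$, the $\mathfrak{gl}_0$ homology of a knot is isomorphic to its reduced triply graded homology with collapsed gradings. Hence the Bockstein spectral sequence of [BPRW] goes directly from reduced triply graded homology to knot Floer homology.

We do not treat colors greater than $1$ over $\mathbb Z$.

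## 2. Conventions and quoted results

### Rickard complexes

A colored braid $\beta$ has a Rickard complex $F(\beta)$ of singular Soergel bimodules. These are bimodules over rings $A=A_{k_1}\otimes\dots\otimes A_{k_n}$, and they are free on each side. As in [RW], the merge–split bimodule of each crossing sits in degree $0$. So for color $1$, $F(\sigma)=[B\to\mathbf 1]$ lies in degrees $0,1$, and $F(\sigma^{-1})=[\mathbf 1\to B]$ lies in degrees $-1,0$.

We use two standard facts. See [HRW1, §2] and [RW, §6.1], and see [Kra] for color $1$ over $\mathbb Z$.

**(F1)** Up to homotopy equivalence, the complexes $F(\beta)$ are invertible and satisfy the braid relations. Over $\mathbb Q$, merge and split vertices slide through crossings.

**(F2)** The actions of a symmetric polynomial at the two ends of a strand of $F(\beta)$ are homotopic through bimodule maps.

### Hochschild homology

Write $A=\Bbbk[a_1,\dots,a_m]$, and use primes for the right action on a bimodule $M$. Then $HH(M)$ is the homology of the Koszul complex
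$$M\otimes\Lambda[\varepsilon_1,\dots,\varepsilon_m],\qquad \partial=\sum_j(a_j-a_j')\theta_j,\qquad\theta_j=\partial/\partial\varepsilon_j .$$
A derivation $v$ of $A$ acts on $HH(M)$ by the cap product $\iota_v=\sum_j v(a_j)\theta_j$. This operator is independent of the choice of generators and has square zero. It is defined for complexes of bimodules too, and is natural on their derived category.

Let $f\in A$ be symmetric in all the variables. Then $f=f'$ on singular Soergel bimodules. Write $f-f'=\sum_j(a_j-a_j')g_j$ in $A\otimes A$. The operator $\omega_f=\sum_j g_j\varepsilon_j\wedge$ anticommutes with $\partial$. It therefore acts naturally on the Hochschild homology of these bimodules, and there
$$\iota_v\omega_f+\omega_f\iota_v=v(f).\tag{1}$$

The complex $C(\beta)$ is obtained by applying $HH$ to each term of $F(\beta)$. Its homology is $HHH(\beta)$. We write $i$ for the degree in $F(\beta)$, $h$ for the Hochschild degree, and $t=i-h$ for the total degree. We use the Koszul sign rule for $t$, so $d$ anticommutes with $\iota_v$ and $\omega_f$.

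Let $D=\sum P(x)\partial_x$, summed over the variables of one strand $s$, and let $\delta_s=\iota_D$. It is defined on $C(\beta)\otimes\mathcal O$ by linearity in the coefficients of $P$. We shift the $q$-degree by $2(N-1)h$, so that $\delta_s$ has $q$-degree $0$, and we use the overall $q$-shift of [RW]. The *collapsed gradings* are this $q$-degree and $t$.

### Two results from [RW]

Neither result depends on stabilization.

**(F3)** [RW, Propositions 5.9, 5.20, 5.23, Lemma 5.25.] On the Hochschild homology of a web, the homology of $\sum_s\delta_s$ lies in degree $h=0$ and is naturally the symmetric state space. Hence there is a quasi-isomorphism
$$\Big(C(\beta)\otimes R_N,\ d+\sum_{s}\delta_s\Big)\longrightarrow S_N(\beta).$$
For a circle, $M_{N,k}$ is the quotient of $A_k\otimes R_N$ by the ideal generated by $D(A_k)$.

**(F4)** [QR], [RW, Proposition 2.19 and §4.4.] Over $\mathbb Q$, the Hochschild homology of a web of total color $m$ is a direct summand of a finite sum of shifted Hochschild homologies of identity bimodules. The reduction uses only bimodule isomorphisms and rotation, so it is $A_m$-linear.

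A quasi-isomorphism between bounded complexes of free $R_N$-modules is a homotopy equivalence. So all our equivalences survive setting $T_j=0$.

## 3. Sliding a weight through a crossing

We first define $\delta$ at every point of a closed braid diagram.

Let $M$ be an $(A,A')$-bimodule and $v$ a derivation of $A$. Let $\lambda(v)\in\operatorname{Ext}^1(M,M)$ be the class of the extension $M\oplus M\epsilon$ in which the left action is twisted by
$$a\cdot m=am+v(a)m\epsilon .$$
For a derivation $u$ of $A'$, define $\rho(u)$ by twisting the right action by $-u$. These are the two actions of first Hochschild cohomology on the derived category. In particular they commute with bimodule maps and anticommute with $\operatorname{Ext}^1$ classes. On the identity bimodule, $\lambda(v)=\rho(v)$.

Write $\beta=b_1\cdots b_r$ as a product of crossings, and let $M_j$ be a term of $F(b_j)$. Then $HH(M_1\otimes\dots\otimes M_r)$ is the homology of a cyclic derived tensor product. It is invariant under rotation, and it is a functor of each $M_j$ in the derived category.

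So an $\operatorname{Ext}^1$ class on any factor induces an operator that lowers $h$ by one. Operators coming from different factors anticommute. The classes $\rho(v)$ on $M_{j-1}$ and $\lambda(v)$ on $M_j$ induce the same operator. At the cut between $M_r$ and $M_1$ this operator is $\iota_v$, as one sees by computing the connecting map in the Koszul complex.

A *site* $\alpha$ is a strand at a level between two cyclically consecutive crossings. Taking $v=D$ on that strand gives an operator $\delta_\alpha$. These operators have square zero, and they anticommute with each other and with $d$. Thus $d+\delta$ is a differential for every linear combination $\delta$ of the $\delta_\alpha$ with coefficients of degree $0$ in $\mathcal O$.

**Lemma 1.** Let $\alpha,\alpha'$ be the two ends of a strand of $b_j$. For any such $\delta$ and any $\mu\in\mathcal O$ of degree $0$, there is a graded isomorphism
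$$(C(\beta)\otimes\mathcal O,\ d+\delta+\mu\delta_\alpha)\cong(C(\beta)\otimes\mathcal O,\ d+\delta+\mu\delta_{\alpha'}).$$
It equals the identity plus terms that lower $h$. This also holds for $N=0$, where $P=1$.

*Proof.* Put $F=F(b_j)$, a complex of $(A,A')$-bimodules. Let $\tau:A\to A'$ permute the alphabets along the strands. Work in the homotopy category of bounded complexes over the derived category of bimodules. Write $\langle1\rangle$ for the termwise derived shift.

We claim that for every derivation $v$ of $A$, the morphisms
$$\lambda(v),\ \rho(\tau v\tau^{-1}):\ F\to F\langle1\rangle$$
are homotopic.

By (F1), $F\otimes_{A'}-$ is an equivalence. So $\rho$ is a bijection from $\operatorname{Der}(A')=\operatorname{Ext}^1(A',A')$ to the homotopy classes of maps $F\to F\langle1\rangle$. Therefore $\lambda(v)\simeq\rho(u)$ for some $u$.

To identify $u$, invert on both sides all nonzero polynomials that are symmetric in all the variables. Let $L_0$, $L$ and $L'$ be the fraction fields of the ring of such polynomials, of $A$, and of $A'$. The localization of $F$ is a complex of modules over $L\otimes_{L_0}L'$, which is a finite product of fields. It is therefore homotopy equivalent to its homology.

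This homology is nonzero by (F1). By (F2) it is a sum of shifted copies of $L'$, with $L$ acting through $\tau$. On this bimodule $\lambda(v)=\rho(\tau v\tau^{-1})$. Moreover $\rho$ is injective there, since $\operatorname{Ext}^1_{L'\otimes_{\mathbb Q}L'}(L',L')=\operatorname{Der}(L')$. Hence $u=\tau v\tau^{-1}$, which proves the claim.

Apply the claim to the derivations $\sum x^m\partial_x$ of the given strand, choosing homogeneous homotopies. Combine these homotopies using the coefficients of $P$. We obtain an operator $\eta$ on $C(\beta)\otimes\mathcal O$ that lowers both $i$ and $h$ by one and satisfies
$$d\eta-\eta d=\delta_\alpha-\delta_{\alpha'} .$$

The operator $\eta$ is even. It is induced by $\operatorname{Ext}^1$ classes, so with the Koszul signs it commutes with the operator $\delta$ of every site. In particular it commutes with $d\eta-\eta d$. It is also nilpotent. Therefore
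$$e^{-\mu\eta}\,(d+\delta+\mu\delta_{\alpha'})\,e^{\mu\eta}=d+\delta+\mu\delta_\alpha .$$
For color $1$, the complex $F$ has only two terms, so $\eta^2=0$. Then $e^{\mu\eta}=1+\mu\eta$ is defined over $\mathbb Z$. ∎

So the twisted complex depends, up to isomorphism, only on the *sum* of the coefficients along each component. The lemma is an odd analogue of the dot-sliding arguments in [GH, HRW2].

## 4. Proof of Theorem A

Let $\operatorname{Tr}$ denote the partial trace. It forms the Koszul complex in the variables of the last strand only, and takes values in the derived category of bimodules for the other strands.

**Lemma 2.** Let $\sigma$ be the positive crossing of two strands of color $k$. Up to $q$-shifts, $\operatorname{Tr}F(\sigma)$ is homotopy equivalent to $A_k$ placed in degree $(i,h)=(k,k)$. Likewise $\operatorname{Tr}F(\sigma^{-1})$ is homotopy equivalent to $A_k$ in degree $(0,0)$. These are equivalences of complexes over the derived category of $A_k$-bimodules.

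*Proof.* Over $\mathbb Q$ this is [RT, Lemma 4.12]; see also [HRW2, Lemma 5.12]. We check the case $k=1$ over $\mathbb Z$.

Call the variables $x,z$, and put $f=x-x'$ and $g=z-x'$. Then $B=\mathbb Z[x,x'][g]/(fg)$ and $\mathbf 1=B/(f)$. The element $z-z'$ acts as $-f$. Decomposing by powers of $g$ gives
$$\operatorname{Tr}B\cong A_1\oplus\bigoplus_{j\ge1}g^j(A_1\oplus A_1\langle1\rangle),\qquad \operatorname{Tr}\mathbf 1\cong\bigoplus_{j\ge0}g^j(A_1\oplus A_1\langle1\rangle).$$

The quotient map $B\to\mathbf 1$ is the identity on the summands with $j\ge1$. For $j=0$, its component $A_1\to A_1$ is also the identity. Gaussian elimination leaves $A_1\langle1\rangle$ in degree $i=1$.

The map $\mathbf 1\to B$ is multiplication by $\pm g$. It identifies $\operatorname{Tr}\mathbf 1$ with the summands $j\ge1$, and leaves $A_1$ in degree $i=0$. ∎

### Part 1

Lemma 1 gives independence of the strands $s(c)$. We check the moves in Markov's theorem.

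*Braid relations.* The equivalences and homotopies in (F1) consist of bimodule maps. They commute, in the graded sense, with the operators $\iota_v$ at the cut. So they induce equivalences of the twisted complexes.

*Conjugation.* Rotating the word $\beta$ does not change $C(\beta)$ or the operators $\delta_\alpha$. Lemma 1 moves the weights to the new cut.

*Stabilization.* Let $\beta$ have $n$ strands. For $\beta\sigma_n^{\pm1}$, choose all $s(c)$ among the first $n$ strands, so that **the new strand has coefficient zero**. We have
$$C(\beta\sigma_n^{\pm1})=HH\big(F(\beta)\otimes\operatorname{Tr}F(\sigma_n^{\pm1})\big).$$
The twisting operator is a cap product for the first $n$ strands, so it is natural on the derived category. It therefore commutes, in the graded sense, with the equivalences and homotopies of Lemma 2. This gives $\mathcal C_w(\beta\sigma_n^{\pm1})\simeq\mathcal C_w(\beta)$ with no shift in $t$, up to a $q$-shift treated below.

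*Rescaling.* Multiplying Hochschild degree $h$ by $\mu^{-h}$ multiplies all weights by the unit $\mu$.

### Part 2

The equivalence $S_N(\beta)\simeq\mathcal C_{(n_c)}(\beta)$ follows from (F3) and Lemma 1. Conjugating and then stabilizing increases any chosen $n_c$ by one, so balanced braids exist. For a balanced braid, rescaling turns all the weights into $1$.

The $q$-shift under stabilization depends only on $N$, the color and the sign. To see that it is trivial in the normalization of [RW], compare the one-strand and two-strand diagrams of the colored unknot. They have the same nonzero Euler characteristic.

### Part 3

The homology is finitely generated over $\mathcal O[x_1,\dots,x_n]$. By (F2), all variables of a component $c$ act on it by the same operator $x_c$.

Apply (1) to the elementary symmetric polynomials $e_j$. It shows that $\sum_c w_cP(x_{s(c)})\,\partial e_j/\partial x_{s(c)}$ is null-homotopic. Since $\partial e_j/\partial x_s=\sum_m(-x_s)^me_{j-1-m}$, these elements generate the same ideal as the sums $\sum_cw_cP(x_{s(c)})x_{s(c)}^{j}$ with $j<n$. So, if there are $\ell$ components, the homology is annihilated by
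$$\sum_cw_cP(x_c)\,x_c^{\,j},\qquad 0\le j<\ell.\tag{2}$$

The leading forms $\sum_cw_cx_c^{N+j}$ have no nonzero common zero in any field over $\mathcal O$. Indeed, group the nonzero coordinates of such a zero by their values. The Vandermonde determinant then forces a sum of weights to vanish, contrary to hypothesis.

Hence the $x_c$ are nilpotent modulo the leading forms. The quotient of $\mathcal O[x_c]$ by (2) is therefore a finite $\mathcal O$-module, and so is the homology. ∎

**Remark.** The proof of [RW, Lemma 6.5] asserts that the operator $\delta_{n+1}$ of the new strand acts as zero on triply graded homology. In fact it acts like $\delta_n$. For example, on the closure of $\sigma_1$, formula (1) shows that the anticommutator of $\delta_1+\delta_2$ with $\omega_{x_1+x_2}$ is $2P(x)$. For a knot such a factor can be scaled away. For a link it cannot in general, as §6 shows.

## 5. Knots

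### Proof of Theorem B

Let $\beta$ have $n$ strands. As generators of $A=A_k^{\otimes n}$, take the power sums $p_{s,j}$ of the strands, where $1\le s\le n$ and $1\le j\le k$. For $k=1$ this is valid over $\mathbb Z$. Put $\omega_j=\sum_s\varepsilon_{s,j}$. Then
$$\Lambda[\varepsilon]=\Lambda[\varepsilon_{s,j}:s\ge2]\otimes\Lambda[\omega_1,\dots,\omega_k].$$

We have $\partial\omega_j=0$, because $\sum_sp_{s,j}$ is symmetric in all the variables. In this decomposition $\theta_{1,j}=\partial/\partial\omega_j$. Taking homology with respect to $\partial$ gives
$$C(\beta)=C^\circ(\beta)\otimes\Lambda[\omega_1,\dots,\omega_k],\tag{3}$$
where $C^\circ(\beta)$ is the termwise Koszul homology for strands $2,\dots,n$.

Put the whole weight $w$ on strand $1$. The differential becomes
$$d+w\sum_{j=1}^kD(p_{1,j})\,\frac{\partial}{\partial\omega_j}.\tag{4}$$
So $\mathcal C_w(\beta)$ is the tensor product over $A_k$ of $C^\circ(\beta)$ with the Koszul complex of $wD(p_1),\dots,wD(p_k)$. The complex $S_N(\beta)$ corresponds to $w=n$.

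*Part 1.* We have $D(p_j)=j\sum P(x)x^{j-1}$. By the Vandermonde argument above, the quotient of $A_k\otimes R_N$ by these $k$ homogeneous elements is finite over $R_N$. So they form a regular sequence, and by (F3) their Koszul complex resolves $M_{N,k}$.

It remains to show that the terms of $C^\circ(\beta)$ are free over $A_k$. By (F4), each term of $C(\beta)$ is finitely generated and free over $A_{nk}$. The polynomial ring $A_k^{\otimes n}$ is finite over $A_{nk}$. So each term is a graded maximal Cohen–Macaulay module over $A_k^{\otimes n}$, and hence is free over it. By (3) the terms of $C^\circ(\beta)$ are direct summands, so they are free over $A_k$.

This proves the equivalence. For $N=1$ and $T_1=0$ we have $D(p_j)=jp_j$, so $M_{1,k}$ specializes to $\mathbb Q$.

*Part 2.* The spectral sequence comes from the filtration by $h$, and $d_r$ lowers $h$ by $r$. The isomorphisms of Lemma 1 respect this filtration. The differential (4) preserves the Hochschild degree of $C^\circ(\beta)$, and the exterior degree in the $\omega_j$ lies between $0$ and $k$. Hence $d_r=0$ for $r>k$.

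*Part 3.* Let $k=1$. The defining relations of the bimodules, the maps $d$ and the differential $\partial$ involve only differences of edge variables; see the formulas in the proof of Lemma 2. So they are all obtained from the subring generated by these differences by adjoining the free variable $x=x_1$.

Thus $C^\circ(\beta)\cong\overline C\otimes_\Bbbk\Bbbk[x]$, where $\overline C=C^\circ(\beta)/(x)$. If $w$ is a unit, (4) gives
$$\mathcal C_w(\beta)\cong\overline C\otimes_\Bbbk\big[\mathcal O[x]\xrightarrow{\,wP\,}\mathcal O[x]\big]\simeq\overline C\otimes_\Bbbk\mathcal O[x]/(P).$$
In both cases of the theorem, $\mathcal O[x]/(P)$ is free over $\Bbbk$. Taking homology gives the result. ∎

### Proof of Corollary D

Let $C^{\rm red}(\beta)$ be the triply graded complex formed over the reduced ring $\mathbb Q[x_r-x_s]$. By [RW2, §5], the $\mathfrak{gl}_0$ homology is the homology of $(C^{\rm red}(\beta),d+d_0)$. Here $d_0$ is contraction with a constant vector field on the reduced ring. Any such field has the form $\sum_s\mu_s\partial_{x_s}$ with $\sum_s\mu_s=0$.

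Split off the variable $p=\sum_sx_s$, which this field annihilates. With $P=1$ we get
$$\Big(C(\beta),\ d+\sum_s\mu_s\delta_s\Big)=(C^{\rm red}(\beta),\ d+d_0)\otimes\mathbb Q[p]\otimes\Lambda[\omega_p].$$
There is one component, and its total weight is zero. By Lemma 1, the left side is isomorphic to $(C(\beta),d)$. Take Poincaré series of the homology and cancel the common factor coming from $\mathbb Q[p]\otimes\Lambda[\omega_p]$. ∎

## 6. Proof of Theorem C

We work over $\mathbb Q$ and suppress $q$-shifts. Write $\beta=\gamma J$, where
$$\gamma=(\sigma_1\sigma_2\sigma_3)^{-1}\Delta^{-12}\in\mathrm{Br}_6,\qquad J=(\sigma_6\cdots\sigma_1)(\sigma_1\cdots\sigma_6).$$

The closure has four components, which we name by their variables: $a$ (strands $1$ to $4$), $c$ (strand $5$), $b$ (strand $6$) and $z$ (strand $7$). The braid $\beta'$ is stabilized along $b$. By Theorem A, we must compare $\mathcal C_w(\beta)$ for
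$$(w_a,w_b,w_c,w_z)=(4,1,1,1)\quad\text{and}\quad(4,2,1,1).$$

Put $R=\mathbb Q[x_1,\dots,x_6]$ and $E=R\otimes_{A_6}R$. Every Soergel bimodule on six strands is a module over the commutative ring $E$.

### Step 1: the negative twists

We claim that $F(\gamma)$ is homotopy equivalent to a complex $X$ of Soergel bimodules in degrees $\le0$, with $X^i$ free over $E$ for $i>-12$. The idea of using many twists to obtain a free resolution comes from [AH].

The minimal complex of $F(\Delta^{-1})$ lies in degrees $\le0$, and its term in degree $0$ is $B_{w_0}=E$. This is the dual of [EW, Theorem 6.9]. Tensor twelve copies of it with $F((\sigma_1\sigma_2\sigma_3)^{-1})$. Every summand of degree $>-12$ has a tensor factor $E$. Tensoring $E$ on either side with a Soergel bimodule gives a sum of copies of $E$. This proves the claim.

By right exactness, $\operatorname{coker}(X^{-1}\to X^0)$ is the permutation bimodule $R_\pi$, where $\pi$ is the $4$-cycle underlying $\gamma$.

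### Step 2: the encircling strand

For a Soergel bimodule $M$ on six strands, put
$$\Phi^j(M)=H^j\big(HH(M[z]\otimes F(J)),\,d\big).$$
This is an additive functor, and it vanishes for $j>12$. Let $e_1,\dots,e_7$ be the elementary symmetric polynomials in $x_1,\dots,x_6,z$. Put $\chi=\prod_{s=1}^6(z-x_s)$.

**Lemma 3.** We have $\Phi^j(E)=0$ for $j=1$ and for $j>2$, and
$$\Phi^2(E)\cong R[z]/(\chi)\otimes\Lambda[de_1,\dots,de_6]\,dz .$$
Here $h$ is the degree of a differential form, and $\omega_{e_j}$ acts as $de_j\wedge$. The ring $\operatorname{End}(E)=E$ acts through the multiplication map $E\to R$.

*Proof.* Put $S=A_6[z]$ and $W=S\otimes_{A_7}S$. Sliding vertices through crossings gives
$$E[z]\otimes F(J)\simeq R[z]\otimes_SG\otimes_SR[z],$$
where $G$ is the Rickard complex of the positive full twist on two strands of colors $6$ and $1$.

Each of the two crossings in $G$ is a surjection from a merge–split bimodule onto the bimodule of a single rung. These bimodules are free on each side. So $G=[G^0\to G^1\to G^2]$ has homology only in degree $0$. The same holds for $E[z]\otimes F(J)$, so the equivalence involves no homological shift.

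By the digon and square relations, $G^0$ and $G^1$ are free $W$-modules and $G^2\cong S\oplus W^{\oplus5}$. Cancel all contractible summands over the connected graded ring $W$. Since $G^1\to G^2$ is onto, the free summands of $G^2$ disappear. By exactness in degree $1$, the remaining map $G^1\to S$ is a minimal free cover. So it is the multiplication map $W\to S$.

Let $Y$ be either of the polynomial rings $A_7\subset S$. Since $R[z]$ is free over $Y$, flat base change and the Koszul resolution of $Y$ give
$$HH(R[z]\otimes_YR[z])=R[z]\otimes_Y\Omega_Y^\bullet .$$
This is natural in $Y$, and $\omega_f$ acts as $df\wedge$. So the last differential in the complex computing $\Phi(E)$ is the natural map
$$R[z]\otimes\Lambda[de_1,\dots,de_7]\longrightarrow R[z]\otimes\Lambda[de_1,\dots,de_6,dz].$$

Differentiating $\sum_j(-1)^je_jz^{7-j}=0$ gives $de_7\equiv\chi\,dz$ modulo $de_1,\dots,de_6$. The map is therefore injective, which gives $\Phi^1(E)=0$, and its cokernel is as stated.

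Finally, $J$ is a pure braid. By (F2), the right action of $R$ on the factor $E$ is homotopic to the outer right action. On Hochschild homology this equals the left action. ∎

### Step 3: the top of triply graded homology

There is a spectral sequence with first page $\Phi^j(X^i)$ that converges to $HHH(\beta)$. By Steps 1 and 2, the only nonzero terms with $i+j\ge1$ are $\Phi^2(X^{-1})$ and $\Phi^2(X^0)$. Write $HHH^{i,h}$ for the part of degree $(i,h)$. We conclude:

* $HHH^{i,*}=0$ for $i>2$.
* $HHH^{1,0}=0$, because $\Phi^2(X^{-1})$ lies in degrees $h\ge1$.
* $HHH^{2,*}=\Phi^2(E)\otimes_ER_\pi=U\otimes\Lambda[de_1,\dots,de_6]\,dz$.

Here
$$U=\mathbb Q[a,b,c,z]/(\chi),\qquad\chi=(z-a)^4(z-b)(z-c).$$

### Step 4: the top of the weighted homology

Filter $\mathcal C_w(\beta)$ by $h$. The first page is $HHH(\beta)\otimes R_N$, and $d_r$ changes $(i,h)$ by $(1-r,-r)$.

By Step 3, the only nonzero term with $t=i-h\ge1$ is $U\otimes R_N$, in degree $(2,1)$. No differential leaves it. The only differential that can reach it is $d_1=\sum w_c\delta_{s(c)}$, coming from
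$$HHH^{2,2}=\sum_{j\le6}\omega_{e_j}HHH^{2,1}.$$
Since $HHH^{2,0}=0$, formula (1) computes the image of this differential. Changing generators as in the derivation of (2), we get
$$H^1(\mathcal C_w(\beta))\cong R_N[a,b,c,z]\big/\big(I_w+(\chi)\big),\tag{5}$$
where $I_w$ is generated by the sums $\sum_{x\in\{a,b,c,z\}}w_xP(x)x^j$ with $0\le j\le5$.

Division by $\prod_x(y-x)$ shows that $I_w$ contains $\sum_xw_xP(x)\varphi(x)$ for every polynomial $\varphi(y)$.

### Step 5: ranks

Let the weights be positive integers. Extend scalars to an algebraic closure $\mathbb F$ of the fraction field of $R_N$. Then $P$ has $N$ simple roots. By interpolation and positivity of the weights, the zeros of $I_w$ are exactly the points whose four coordinates are roots of $P$.

Fix such a point. Divide the variables into blocks $V$ according to their values, and translate these values to $0$. We may prescribe $\varphi$ independently, to any order, at the different roots. So the local ring of $I_w$ at this point is $\bigotimes_VQ_V$, where
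$$Q_V=\mathbb F[V]\Big/\Big(\sum_{x\in V}w_xx^j:\ j\ge1\Big).$$

The relations with $j\le|V|$ suffice, and their only common zero is the origin. So $Q_V$ is a graded complete intersection of dimension $|V|!$. Its socle is spanned by the Jacobian of the relations, which is a nonzero multiple of the Vandermonde determinant.

Let $V$ be the block containing $z$. Put $V'=V\setminus\{z\}$ and $g=\prod_{x\in V'}(z-x)$. The weighted sum over $V$ of the values of $y\prod_{x\in V'}(y-x)$ is $w_zzg$. Hence $zg=0$ in $Q_V$. Multiplication by $g$ therefore defines a map
$$Q_{V'}=Q_V/(z)\longrightarrow Q_V .$$
It sends one Vandermonde determinant to the other, up to sign. It is thus nonzero on the socle, and so it is injective.

Up to a unit of the local ring, $\chi$ equals $g$ if $a\notin V$, and equals $a^3g$ if $a\in V$. There are three cases for the ideal that it generates in $Q_V$.

* If $a\notin V$, the ideal has dimension $|V'|!$.
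* If $a\in V$ and $|V'|\le2$, the ideal is zero, because $Q_{V'}$ has socle degree at most $1$.
* If $V=\{a,b,c,z\}$, then $Q_{V'}$ has socle degree $3$. The ideal has dimension $0$ if $a^3=0$ in $Q_{\{a,b,c\}}$, and dimension $1$ otherwise.

Only the last case depends on the weights. It occurs at exactly $N$ points.

**Weights $(w_a,w_b,w_c)=(4,1,1)$.** The first two relations give $b+c=-4a$ and $b^2+c^2=-4a^2$. So $bc=10a^2$ and $b^3+c^3=56a^3$. The third relation reads $60a^3=0$. Hence $a^3=0$.

**Weights $(w_a,w_b,w_c)=(4,2,1)$.** Substitute $c=-4a-2b$. Up to nonzero scalars, the other two relations become
$$r_2=10a^2+8ab+3b^2,\qquad r_3=10a^3+16a^2b+8ab^2+b^3 .$$
We have
$$9r_3-(16a+3b)\,r_2=-14\,(5a^3+a^2b).$$
The monomials $a^3$ and $a^2b$ form a basis of the cubics modulo $r_2$. Hence $a^3\ne0$ modulo $(r_2,r_3)$.

So the rank of (5) drops by exactly $N$ when we pass from $\beta$ to $\beta'$. For $N=1$ and $T_1=0$, Steps 4 and 5 apply over $\mathbb Q$ with a single zero. They give the dimensions $4!=24$ and $23$. ∎
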